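\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Atilde}{\tilde{A}}
\newcommand{\pl}{\mathord{+}}
\newcommand{\mi}{\mathord{-}}
\newcommand{\Dfn}[1]{\emph{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Counting $\Atilde_n$-quivers with balanced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short proof of the formulae of Bastian, Prellberg, Rubey
  and Stump for the number of cluster-tilted algebras of type
  $\Atilde_n$ in a derived equivalence class, and for the number of
  quivers in a mutation class of this type.  A quiver is written as a
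  balanced word in two letters, and the main step is a bijection which
  deals such a word onto two piles.  No power series are needed.
\end{abstract}
\maketitle

\section{Introduction}

The mutation of quivers, due to Fomin and Zelevinsky~\cite{FZ},
produces only finitely many quivers when one starts from an orientation
of a Dynkin or extended Dynkin diagram.  Their number was found by
Torkildsen~\cite{TorkA} in type $A_n$ and by Buan and
Torkildsen~\cite{BT} in type $D_n$.

In type $\Atilde_{n-1}$ one starts from a cycle with $r\geq1$ arrows
pointing one way and $s\geq1$ the other, where $r+s=n$.
Bastian~\cite{Bastian} described the resulting quivers.  She also
showed that the derived equivalence classes of the associated
cluster-tilted algebras are indexed by the decompositions $r=r_1+2r_2$,
$s=s_1+2s_2$, up to exchanging $(r_1,r_2)$ with $(s_1,s_2)$.  On this
basis, Bastian, Prellberg, Rubey and Stump~\cite{BPRS} determined the
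size of every class.  To state their result, let $\phi$ be Euler's
function and put
\begin{multline*}
  W(r,r_2,s,s_2)=(-1)^{r+r_2+s+s_2}\\
  \times\sum_{\substack{i,j\geq0\\(i,j)\neq(0,0)}}
  \frac{(-1)^{i+j}}{2(i+j)}
  \binom{2i}{i,2i-r,r_2,r-r_2-i}\binom{2j}{j,2j-s,s_2,s-s_2-j},
\end{multline*}
where a multinomial coefficient with a negative entry is zero.

\begin{thm*}[\cite{BPRS}]
  Let $r=r_1+2r_2$ and $s=s_1+2s_2$ be positive.  Up to isomorphism,
  the derived equivalence class with parameters $r_1,r_2,s_1,s_2$
  contains
  \begin{equation}\label{eq:fine}
    \sum_{k\mid\gcd(r,r_2,s,s_2)}\frac{\phi(k)}{k}\,
    W\Big(\frac rk,\frac{r_2}k,\frac sk,\frac{s_2}k\Big)
  \end{equation}
  cluster-tilted algebras of type $\Atilde_{r+s-1}$ if
  $(r_1,r_2)\neq(s_1,s_2)$, and
  \begin{equation}\label{eq:fine-sym}
    2^{r-2r_2-2}\binom{r}{r_2,r_2,r-2r_2}
    +\frac12\sum_{k\mid\gcd(r,r_2)}\frac{\phi(k)}{k}\,
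    W\Big(\frac rk,\frac{r_2}k,\frac rk,\frac{r_2}k\Big)
  \end{equation}
  if $(r_1,r_2)=(s_1,s_2)$.  The mutation class with parameters $r,s$
  has size
  \begin{align}
    \tilde a(r,s)&=\frac12\sum_{k\mid\gcd(r,s)}\frac{\phi(k)}{r+s}
      \binom{2r/k}{r/k}\binom{2s/k}{s/k}
      &&\text{if }r\neq s,\label{eq:coarse}\\
    \tilde a(r,r)&=\frac14\binom{2r}{r}
      +\frac12\sum_{k\mid r}\frac{\phi(k)}{4r}\binom{2r/k}{r/k}^2
      &&\text{if }r=s.\label{eq:coarse-sym}
  \end{align}
\end{thm*}

The proof in~\cite{BPRS} solves a grammar for an algebraic generating
function, applies the cycle construction, and expands the logarithm of
a sum of two square roots by means of a differential identity supplied
by Gessel.  (An elementary proof of this expansion by Krattenthaler is
mentioned there, but not reproduced.)  Equal parameters then require a
further generating function, an insertion argument, and a study of the
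periodic structure of symmetric quivers.

We start from the same classification and use none of these steps.
Instead, we cut a quiver open and write it as a word in $\pl$ and $\mi$
in which both letters occur equally often.  The product
$\binom{2r}{r}\binom{2s}{s}$ appears because such a word, suitably
marked, can be dealt onto two piles, which are arbitrary balanced words
of lengths $2r$ and $2s$.  The first terms of \eqref{eq:fine-sym} and
\eqref{eq:coarse-sym} appear because half of a symmetric quiver is an
arbitrary balanced word of length $2r$.  The only counting tools we
assume are the binomial theorem and Burnside's lemma.

Torkildsen~\cite{TorkAtilde} has interpreted $\tilde a(r,s)$ in terms
of triangulations of an annulus.  These triangulations were counted up
to Dehn twists by Greenberg and Kaufman~\cite{GK}, as part of a formula
for all affine types, and by Maresca and Proskura~\cite{MP}.  In our
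case the formula of~\cite{GK} is $rs$ times the number in
Lemma~\ref{lem:deal}; it does not involve $r_2$ and $s_2$.

Several of our ingredients are known.  The encoding is a form of the
\L ukasiewicz code of a tree, and rotating a word at its minimum is the
idea of the cycle lemma of Dvoretzky and Motzkin~\cite{DM}.  The
statement of Lemma~\ref{lem:deal} is equivalent to the expansion of the
logarithm in~\cite{BPRS}.  It is closely related to the discrete
arcsine law of Chung and Feller~\cite{CF}, and its analogue for
excursions of one sign is treated by Jansen and Kolesnikov~\cite{JK}.
Separating the positive from the negative excursions of a walk is a
familiar device, see Bertoin~\cite{Bertoin}, but we know of no earlier
use of the rule by which our two piles record their interleaving.
Finally, Lemma~\ref{lem:prune} is a combinatorial reading of the
substitution $p\mapsto p+(x-1)p^2$ found in~\cite{BPRS}, where
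symmetric quivers are also built from their halves.

Section~\ref{sec:prelim} recalls the classification.
Section~\ref{sec:words} contains the encoding and the proof of the
theorem.

\section{Preliminaries}\label{sec:prelim}

Quivers are finite connected directed graphs without loops or oriented
$2$-cycles, and we count them up to isomorphism.  A \Dfn{non-oriented
cycle} is a cycle with arrows in both directions; the shortest one is a
double arrow.

\subsection{Quiver mutation}

To \Dfn{mutate} a quiver at a vertex $k$, add an arrow $i\to j$ for
each path $i\to k\to j$, reverse the arrows at $k$, and cancel oriented
$2$-cycles.  The quivers reachable by repeated mutation form the
\Dfn{mutation class}.  Those reachable from an orientation of a path
are \Dfn{of type $A$}.

By a \Dfn{piece} of a quiver we mean an oriented $3$-cycle, or an arrow
lying in no oriented $3$-cycle.  According to Buan and Vatne~\cite{BV},
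a quiver is of type $A$ exactly when every cycle in its underlying
graph is an oriented $3$-cycle and every vertex lies in at most two
pieces.  A \Dfn{rooted quiver of type $A$} has in addition a
distinguished vertex, the \Dfn{root}, which lies in at most one piece.

\subsection{Mutation classes of $\Atilde_{n-1}$-quivers}

\begin{Def}
  Start with a non-oriented cycle, whose arrows we call \Dfn{base
  arrows}.  For each base arrow $x\to y$, either do nothing, or take a
  new rooted quiver of type $A$, with root $z$, and attach it by arrows
  $y\to z\to x$.  We write $\mQ$ for the class of quivers so obtained.
  A \Dfn{block} is a base arrow together with whatever was attached
  to it.
\end{Def}

The base cycle is the only full subquiver which is a non-oriented
cycle, so isomorphisms preserve it.

\begin{Def}
  A \Dfn{realization} of $Q\in\mQ$ is $Q$ together with a direction of
  travel around its base cycle, again up to isomorphism.  A block is
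  \Dfn{positive} if its base arrow points in this direction, and
  \Dfn{negative} otherwise.  Among the pieces of the positive blocks,
  let $r_1$ be the number of single arrows and $r_2$ the number of
  $3$-cycles.  The negative blocks give $s_1$ and $s_2$ in the same
  way.  We set $r=r_1+2r_2$ and $s=s_1+2s_2$.
\end{Def}

\begin{thm}[{\cite[Theorems 3.12 and 5.5]{Bastian}}]\label{thm:class}
  The mutation class of a non-oriented cycle with $r$ arrows in one
  direction and $s$ in the other consists of the quivers in $\mQ$ that
  have a realization with parameters $r,s$.  For cluster-tilted
  algebras of type $\Atilde_{n-1}$, derived equivalence holds precisely
  when the two quivers admit realizations with equal
  $(r_1,r_2,s_1,s_2)$.
\end{thm}

Over an algebraically closed field, passing to the quiver is a
bijection from the isomorphism classes of cluster-tilted algebras of
type $\Atilde_{n-1}$ to the quivers in these mutation classes with $n$
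vertices, see \cite{BMR,ABCP}.  So it suffices to count quivers.

\section{A Combinatorial Encoding}\label{sec:words}

A word in the letters $\pl$ and $\mi$, read as $1$ and $-1$, is
\Dfn{balanced} if its sum is zero.  An \Dfn{excursion} is a non-empty
balanced word with no shorter non-empty balanced prefix.  Its
\Dfn{sign} is its first letter.  Every balanced word factors uniquely
into excursions.  To \Dfn{negate} a word $E$ is to exchange the two
letters; the result is written $-E$.  The \Dfn{pairs} of a balanced
word are its factors in positions $(1,2)$, $(3,4)$, and so on.

\subsection{A description of blocks by words}

In a rooted quiver of type $A$, each vertex other than the root lies in
exactly one piece leading towards the root.  Hence every vertex $v$
lies in at most one piece leading away from the root, which has one of
the forms
\[
  v\to v',\qquad v''\to v,\qquad v\to v'\to v''\to v.
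\]
Call $v'$ the left child and $v''$ the right child of $v$.  This
identifies rooted quivers of type $A$ with non-empty binary trees.  A
block of a realization is therefore given by a sign and a binary tree,
the tree being empty if nothing is attached.

The \Dfn{word} of a positive block begins with $\pl\mi$ if the tree is
empty, and with $\pl\pl$ otherwise.  Then, for each vertex of the tree
in preorder, we write
\[
  \pl\pl,\qquad \pl\mi,\qquad \mi\pl\qquad\text{or}\qquad \mi\mi
\]
according as it has both children, only a left child, only a right
child, or is a leaf.  For a negative block we negate this word.

\begin{lem}\label{lem:code}
  This is a sign-preserving bijection from blocks to excursions.  If
  the pieces of a block are $a$ single arrows and $b$ oriented
  $3$-cycles, then its word has $a+2b$ pairs, of which $b$ equal
  $\pl\pl$.  Its tree has $b$ leaves and $a+2b$ \Dfn{vacancies}, that
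  is, places where a new leaf can be added (the empty tree has one).
\end{lem}

\begin{proof}
  Consider positive blocks.  After each pair, the sum of the letters so
  far is twice the number of vertices announced but not yet visited.
  It stays positive until the end, where it is zero, so the word is an
  excursion.  Conversely, the pairs of a positive excursion are
  instructions for growing a unique tree in preorder, and this process
  stops exactly when the sum returns to zero.

  The mixed pairs correspond to the single arrows, the pairs $\pl\pl$
  to the $3$-cycles, the pairs $\mi\mi$ to the leaves, and the letters
  $\mi$ to the vacancies.  A balanced word has equally many pairs
  $\pl\pl$ and $\mi\mi$, which gives all the counts, for either sign.
\end{proof}

From now on we identify blocks with excursions.  A \Dfn{list}
$L=(B_1,\dots,B_\ell)$ of blocks is then the same thing as a balanced
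word.  We write $\ell(L)=\ell$.

\subsection{The number of quivers of type $\Atilde_{n-1}$}

Let $\pi$ stand for either $(r,s)$ or $(r,r_2,s,s_2)$, with $r,s\geq1$,
and let $\mL(\pi)$ be the set of lists with parameters $\pi$.  Thus
$\mL(r,s)$ consists of the balanced words whose positive excursions
have total length $2r$ and whose negative excursions have total length
$2s$.  A realization is a list up to rotation of its blocks, so we
begin with the weighted count
\[
  w(\pi)=\sum_{L\in\mL(\pi)}\frac1{\ell(L)}.
\]

\begin{lem}\label{lem:deal}
  We have
  $\displaystyle w(r,s)=\frac1{2(r+s)}\binom{2r}{r}\binom{2s}{s}$.
\end{lem}

\begin{proof}
  A list is \Dfn{marked} if one letter of its first excursion is
  distinguished.  Among the lists in $\mL(r,s)$ with $\ell$ excursions,
  the first excursion has average length $2(r+s)/\ell$, by cyclic
  symmetry.  Hence there are $2(r+s)\,w(r,s)$ marked lists.  We match
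  them with the pairs $(P,N)$ of balanced words of lengths $2r$ and
  $2s$.

  Call a marked list a \Dfn{head} if all its excursions have the same
  sign.  Write a head as $uv$, where $v$ begins with the marked letter.
  Then $uv\mapsto vu$ is a bijection from positive heads to non-empty
  balanced words.  Indeed, a balanced word $uv$ is a positive head if
  and only if its partial sums are non-negative and those ending in $u$
  are positive.  This says that the partial sums of $vu$ take their
  minimum for the last time at the end of $v$, which determines the
  cut.  The same holds for negative heads, with the maximum.

  Now write a marked list in $\mL(r,s)$ as $HE_1\cdots E_t$, where
  $H=uv$ is the longest initial head and the $E_i$ are excursions.
  Since $r,s\geq1$, we have $t\geq1$.  Take two empty piles $P$ and
  $N$.  Put $vu$ on $P$ if $H$ is positive, and on $N$ otherwise.  Then
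  deal $E_1,\dots,E_t$ in turn:
  \begin{itemize}
  \item append a positive excursion to $P$, negating it if necessary so
    that the piles end in \emph{equal} letters;
  \item append a negative excursion to $N$, negating it if necessary so
    that the piles end in \emph{different} letters.
  \end{itemize}
  The rule makes sense because $E_1$ goes onto the empty pile.  At the
  end, $P$ and $N$ are balanced words of lengths $2r$ and $2s$.

  Starting from any such pair $(P,N)$, the steps can be undone in
  exactly one way.  While both piles are non-empty, compare their last
  letters.  If they are equal, remove the last excursion of $P$ and
  make it positive; if not, remove the last excursion of $N$ and make
  it negative.  This yields $E_t,\dots,E_1$.  When one pile runs out,
  the other holds a non-empty balanced word, and this comes from a
  unique head $H$ of sign opposite to that of $E_1$.
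\end{proof}

\begin{eg}
  The marked list
  $(\pl\underline{\pl}\mi\mi,\ \pl\mi,\ \mi\pl,\ \pl\mi,\ \mi\mi\pl\pl)$
  in $\mL(4,3)$ is dealt as follows.
  \[
  \begin{array}{l|l|l}
    \text{dealt}&P&N\\\hline
    H=\pl\underline{\pl}\mi\mi\pl\mi&\pl\mi\mi\pl\mi\pl&\\
    E_1=\mi\pl&\pl\mi\mi\pl\mi\pl&\pl\mi\\
    E_2=\pl\mi&\pl\mi\mi\pl\mi\pl\;\pl\mi&\pl\mi\\
    E_3=\mi\mi\pl\pl&\pl\mi\mi\pl\mi\pl\;\pl\mi&\pl\mi\;\mi\mi\pl\pl
  \end{array}
  \]
\end{eg}

The parameters $r_2$ and $s_2$ are brought in by deleting leaves.

\begin{lem}\label{lem:prune}
  We have $w(r,r_2,s,s_2)=W(r,r_2,s,s_2)$.
\end{lem}

\begin{proof}
  In a list from $\mL(r,s)$, choose $r-i$ leaves of positive blocks and
  $s-j$ leaves of negative blocks, and delete them.  Each deletion
  shortens the word by one pair and creates a vacancy.  We obtain a
  list in $\mL(i,j)$ with the same number of blocks, in which $r-i$ of
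  the $i$ positive vacancies and $s-j$ of the $j$ negative vacancies
  are chosen.  Filling these vacancies is the inverse operation.  By
  Lemma~\ref{lem:code}, a list $L$ has $r_2(L)$ positive and $s_2(L)$
  negative leaves.  Writing $x=1+(x-1)$ and $y=1+(y-1)$ and expanding
  over sets of leaves, we get
  \[
    \sum_{L\in\mL(r,s)}\frac{x^{r_2(L)}y^{s_2(L)}}{\ell(L)}
    =\sum_{i=1}^r\sum_{j=1}^s w(i,j)
      \binom{i}{r-i}\binom{j}{s-j}(x-1)^{r-i}(y-1)^{s-j}.
  \]
  Take the coefficient of $x^{r_2}y^{s_2}$, insert
  Lemma~\ref{lem:deal}, and use
  \[
    \binom{2i}{i}\binom{i}{r-i}\binom{r-i}{r_2}
    =\binom{2i}{i,2i-r,r_2,r-r_2-i}
  \]
  together with the same identity for $j$.  The result is the sum
  defining $W$, whose terms outside $1\leq i\leq r$, $1\leq j\leq s$
  vanish.
\end{proof}

What remains is Burnside's lemma: the number of orbits of a finite
group is the average number of fixed points of its elements.

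\begin{thm}\label{thm:real}
  The number of realizations with parameters $\pi$ is
  \[
    R(\pi)=\sum_{k\mid\gcd(\pi)}\frac{\phi(k)}{k}\,w(\pi/k).
  \]
\end{thm}

\begin{proof}
  Let the cyclic group of order $\ell$ rotate the lists in $\mL(\pi)$
  with $\ell$ blocks.  For each $k\mid\ell$ it has $\phi(k)$ elements
  of order $k$.  The lists fixed by such an element are the $k$-fold
  repetitions of the lists $M\in\mL(\pi/k)$ with $k\,\ell(M)=\ell$;
  there are none unless $k\mid\gcd(\pi)$.  So when we sum Burnside's
  lemma over $\ell$, each $M\in\mL(\pi/k)$ contributes
  $\phi(k)/(k\,\ell(M))$.
\end{proof}

The tree of a block does not depend on the direction of travel.
Reversing this direction therefore replaces $(B_1,\dots,B_\ell)$ by
$(-B_\ell,\dots,-B_1)$, and exchanges $(r,r_2)$ with $(s,s_2)$.

\begin{cor}
  Formulae \eqref{eq:fine} and \eqref{eq:coarse} hold.
\end{cor}

\begin{proof}
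  In these cases reversal changes $\pi$, so each quiver to be counted
  has exactly one realization with parameters $\pi$.  The number of
  quivers is thus $R(\pi)$, which Lemmas~\ref{lem:deal}
  and~\ref{lem:prune} evaluate.
\end{proof}

\begin{cor}
  Formulae \eqref{eq:fine-sym} and \eqref{eq:coarse-sym} hold.
\end{cor}

\begin{proof}
  Here $\pi$ is $(r,r)$ or $(r,r_2,r,r_2)$.  The quivers with $\ell$
  blocks are the orbits of the dihedral group of order $2\ell$ on the
  lists in $\mL(\pi)$ with $\ell$ blocks, where the reflections act by
  \[
    (B_i)_{i\in\Z/\ell}\longmapsto(-B_{c-i})_{i\in\Z/\ell},
    \qquad c\in\Z/\ell.
  \]
  We again sum Burnside's lemma over $\ell$.  The rotations contribute
  $\frac12R(\pi)$.

  A reflection which fixes a position $i$ fixes no list, since
  $B_i\neq-B_i$.  This leaves the $\ell/2$ reflections with $\ell$ even
  and $c$ odd.  Each of them exchanges two halves of the cycle, so a
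  fixed list is determined by one half, which is an arbitrary list of
  $\ell/2$ blocks.  In the whole list, each of these blocks is paired
  with its negative.  By Lemma~\ref{lem:code}, the parameters are
  therefore $\pi$ if and only if the half is a balanced word of length
  $2r$, having $r_2$ pairs $\pl\pl$ in case $r_2$ is prescribed.  Every
  such word contributes $\frac{\ell/2}{2\ell}=\frac14$.

  There are $\binom{2r}{r}$ balanced words of length $2r$.  One with
  $r_2$ pairs $\pl\pl$ has $r_2$ pairs $\mi\mi$ and $r-2r_2$ mixed
  pairs, so there are $2^{r-2r_2}\binom{r}{r_2,r_2,r-2r_2}$ of these.
  Adding a quarter of the appropriate number to $\frac12R(\pi)$ gives
  \eqref{eq:coarse-sym} and \eqref{eq:fine-sym}.
\end{proof}

\end{document}
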